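\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\p}{\varphi}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\malce}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[Projectivity of closed subgroups]{A short proof that closed subgroups of free profinite monoids are projective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rhodes and Steinberg that closed
subgroups of free profinite monoids are projective. Each embedding problem is
solved directly, by choosing coset representatives and using freeness once.
No structure theory of semigroups is needed. Applied to pro-$p$ subgroups, the
same argument proves the theorem for every pseudovariety of monoids $\pv V$
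with $(\pv V\cap\pv{Ab})\ast\pv V=\pv V$, without derived categories.
\end{abstract}

\maketitle

\section{Introduction}

A maximal subgroup of a free profinite monoid need not be a free profinite
group. Almeida found a counterexample among the groups that he attached to
minimal symbolic dynamical systems~\cite{Almeida}. In 2005 Lubotzky asked
whether closed subgroups are at least projective, and Rhodes and
Steinberg~\cite{RS} proved that they are, in a large class of relatively free
profinite monoids. The purpose of this note is to give a simpler proof of
their theorem in the same generality.

We first fix terminology. Homomorphisms are written on the right. A
\emph{subgroup} of a monoid is a subsemigroup that is a group, so its identity
may be any idempotent. An \emph{embedding problem} for a profinite group $G$
is a pair of continuous homomorphisms
\begin{equation}\label{problem}
G\xrightarrow{\ \p\ }B\xleftarrow{\ \alpha\ }A,
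\end{equation}
where $A$ and $B$ are finite groups and $\alpha$ is onto. A \emph{weak
solution}, or \emph{lift} of $\p$, is a continuous homomorphism
$\theta:G\to A$ with $\theta\alpha=\p$. If there always is one, then $G$ is
\emph{projective}. We do not require $\p$ to be onto. This makes no
difference, as $B$ and $A$ can be replaced by $G\p$ and its preimage.

Let $\pv V$ be a pseudovariety of monoids. We write $\pv{Ab}$ for the finite
abelian groups and $\pv A$ for the finite \emph{aperiodic} semigroups, those
with only trivial subgroups. The equation
$(\pv V\cap\pv{Ab})\ast\pv V=\pv V$ says that $\pv V$ contains each semidirect
product $C\rtimes M$ of an abelian group $C\in\pv V$ and a monoid
$M\in\pv V$. The equation $\pv A\malce\pv V=\pv V$ says that $\pv V$ contains
each finite monoid having a homomorphism to a member of $\pv V$ under which
the preimage of every idempotent is aperiodic. The main theorem is the
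following.

\begin{Thm}[Rhodes and Steinberg]\label{main}
If $(\pv V\cap\pv{Ab})\ast\pv V=\pv V$, then all closed subgroups of free
pro-$\pv V$ monoids are projective, and hence torsion-free.
\end{Thm}

It is accompanied in~\cite{RS} by a result on elements of finite order.

\begin{Thm}[Rhodes and Steinberg]\label{finite}
If $\pv A\malce\pv V=\pv V$, then all finite subsemigroups of free
pro-$\pv V$ monoids are completely regular, that is, unions of groups.
\end{Thm}

A pseudovariety of groups $\pv H$ is \emph{arborescent} if it contains each
finite group $E$ having an abelian normal subgroup $C$ with $C,E/C\in\pv H$.
In that case the pseudovariety $\ov{\pv H}$ of finite monoids with all
subgroups in $\pv H$ satisfies both hypotheses. Indeed, on a subgroup of
$C\rtimes M$ the projection to $M$ has a kernel that embeds in $C$, and a
homomorphism with aperiodic preimages of idempotents is injective on
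subgroups. The two theorems therefore combine as follows.

\begin{Cor}\label{arborescent}
For $\pv H$ arborescent, the closed subgroups of a free pro-$\ov{\pv H}$
monoid are projective, and its finite subsemigroups consist of idempotents.
\end{Cor}

Conversely, projective profinite groups embed in free profinite
groups~\cite{RZ}, and these embed in free profinite monoids~\cite{AV}. So the
closed subgroups of free profinite monoids are exactly the projective
profinite groups.

Our proof shares with~\cite{RS} the idea of mapping into a wreath product and
reading off one coordinate. For groups this idea is due to Cossey, Kegel and
Kov\'acs~\cite{CKK}; see also Ribes and Steinberg~\cite{RibesSteinberg}. The
proof in~\cite{RS} \emph{embeds} a finite quotient $M$ of the free monoid in
a wreath product. To arrange this, it passes to a quotient acting faithfully
on an $\mathcal R$-class, moves the embedding problem to a maximal subgroup by
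a first wreath product embedding, and obtains a second embedding from the
Sch\"utzenberger representation. That the resulting extension of $M$ lies in
$\pv V$ is deduced from the Derived Category Theorem, the locality of group
pseudovarieties~\cite{Tilson} and results of~\cite{ST}. A second route is
provided by the theorem of Almeida and Steinberg~\cite{AS} that closures of
rational free submonoids are free pro-$\ov{\pv H}$ monoids. That route needs
the freeness theorem and applies to $\ov{\pv H}$ with $\pv H$
extension-closed.

We make two changes. First, a free monoid lifts through surjections, so it is
enough to \emph{cover} $M$ by a submonoid of a wreath product. Coset
coordinates then need not be unique, and we can use all cosets of an arbitrary
subgroup of $M$. This removes Green's relations, the Sch\"utzenberger
representation and the preliminary reductions. What remains is
Lemma~\ref{key}, which by itself proves the theorem for free profinite
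monoids. Second, for general $\pv V$ we apply that lemma only to pro-$p$
subgroups. The whole wreath product then lies in $\pv V$, and derived
categories are not needed. Apart from Sylow theory, the only result quoted in
the proof of Theorem~\ref{main} is Gasch\"utz's splitting theorem for finite
groups.

Section~\ref{groups} recalls the classical reduction to pro-$p$ subgroups, and
Section~\ref{proofmain} proves Theorem~\ref{main}. For completeness,
Section~\ref{prooffinite} proves Theorem~\ref{finite} by a counting argument
due to Steinberg~\cite{Steinberg}. The last section recovers the application
to projective semigroups.

\section{Projective profinite groups}\label{groups}

The lemma of this section is a form of Gruenberg's theorem that projectivity
is detected on Sylow subgroups~\cite{Gruenberg}. It is not needed when $\pv V$
consists of all finite monoids. We derive it from Gasch\"utz's
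theorem~\cite[I.17.4]{Huppert}: \emph{an epimorphism of finite groups
$E\onto D$ whose kernel is an abelian $p$-group splits if it splits over a
Sylow $p$-subgroup of $D$.} Recall that a profinite group has a \emph{Sylow
$p$-subgroup}, that is, a closed pro-$p$ subgroup whose image in each finite
continuous quotient is a Sylow $p$-subgroup~\cite[Section~2.3]{RZ}.

\begin{Lemma}\label{sylow}
Let $G$ be a profinite group. Suppose that, for every prime $p$ and every
closed pro-$p$ subgroup $P$ of $G$, each embedding problem for $P$ in which
$A$ is a $p$-group has a weak solution. Then $G$ is projective.
\end{Lemma}

\begin{proof}
Consider~\eqref{problem} and put $K=\ker\alpha$. Suppose first that $K$ is an
abelian $p$-group, and let $P$ be a Sylow $p$-subgroup of $G$. Then
$(P\p)\alpha^{-1}$ is a $p$-group, so $\p|_P$ has a lift $\theta:P\to A$.
Choose an open normal subgroup $U\leq\ker\p$ of $G$ with
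$U\cap P\leq\ker\theta$, and let
\[E=\{(a,gU)\in A\times G/U\mid a\alpha=g\p\}.\]
The projection $E\onto G/U$ has kernel isomorphic to $K$. It is split over
$PU/U$ by $gU\mapsto(g\theta,gU)$, for $g\in P$, so it splits by Gasch\"utz's
theorem. The composite $G\to G/U\to E\to A$ lifts $\p$.

In general we use induction on $|K|$, the case $K=1$ being clear. Let $S$ be a
non-trivial Sylow subgroup of $K$. By the Frattini argument $N_A(S)$ maps onto
$B$. Replacing $A$ by $N_A(S)$, which does not enlarge $K$, we may assume that
$S$ is normal in $A$. Its centre $Z$ is then a non-trivial abelian normal
subgroup of $A$ of prime power order. By induction $\p$ lifts to $A/Z$, and by
the first paragraph it lifts from there to $A$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Let $F$ be the free pro-$\pv V$ monoid on a set or topological space $X$.
Freeness will be used only through the following property.
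\begin{itemize}
\item[(L)] If $\lambda:N\onto M$ is a surjective homomorphism of monoids in
$\pv V$, then every continuous homomorphism $\pi:F\to M$ equals $\eta\lambda$
for some continuous homomorphism $\eta:F\to N$.
\end{itemize}
To obtain $\eta$, follow the map $X\to M$ by any set-theoretic section of
$\lambda$ and extend to $F$.

Let $A$ be a group and let a monoid $M$ act on the right of a set $Q$, not
necessarily faithfully. The wreath product $A\wr(Q,M)=A^Q\rtimes M$ has
multiplication
\begin{equation}\label{wreath}
(f,m)(f',m')=(f'',mm'),\qquad f''(q)=f(q)f'(qm).
\end{equation}
We say that $\pv V$ \emph{absorbs} $A$ if $A\wr(Q,M)\in\pv V$ whenever
$M\in\pv V$ and $Q$ is finite. The pseudovariety of all finite monoids absorbs
every finite group, so the next lemma already answers Lubotzky's question.

\begin{Lemma}\label{key}
Let $G$ be a closed subgroup of $F$. If $\pv V$ absorbs $A$, then the
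embedding problem~\eqref{problem} has a weak solution.
\end{Lemma}

\begin{proof}
Since $\ker\p$ is open in $G$, there is a continuous homomorphism
$\pi:F\to M$ with $M\in\pv V$ and $\ker(\pi|_G)\leq\ker\p$. Put $H=G\pi$, let
$e$ be its identity, and define $\psi:H\to B$ by $g\pi\psi=g\p$. The monoid
$M$ acts by right multiplication on the set of cosets
\[Q=\{Hm\mid m\in M\}.\]
Choose an element $\ov q$ of each coset $q$, with $\ov H=e$. As $H$ is a
group, $q=H\ov q$ and $e\ov q=\ov q$.

Let $N$ consist of those $(f,m)\in A\wr(Q,M)$ such that, for each $q\in Q$,
there is some $h\in H$ with
\begin{equation}\label{cover}
\ov q\,m=h\,\ov{qm}\qquad\text{and}\qquad h\psi=f(q)\alpha.
\end{equation}
The identity lies in $N$, by taking $h=e$. If $h$ serves for $(f,m)$ at $q$
and $h'$ serves for $(f',m')$ at $qm$, then $hh'$ serves for their product at
$q$. Thus $N$ is a submonoid, and $N\in\pv V$. The projection $N\to M$ is
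onto: given $m$ and $q$, we can choose $h$ because
$\ov q\,m\in qm=H\,\ov{qm}$, and then $f(q)$ because $\alpha$ is onto.

By (L), there is a continuous homomorphism $F\to N$ of the form
$u\mapsto(f_u,u\pi)$. For $g\in G$ put $g\theta=f_g(H)$. Since $g\pi$ fixes
the point $H$ of $Q$, formula~\eqref{wreath} shows that the continuous map
$\theta:G\to A$ is a homomorphism. For $(f_g,g\pi)$ and $q=H$, the first
equation of~\eqref{cover} reads $e(g\pi)=he$, so $h=g\pi$. The second then
reads $g\p=g\theta\alpha$.
\end{proof}

Taking all compatible pairs, as in the definition of $N$, is a familiar way
of establishing divisions in Krohn--Rhodes theory~\cite{Eilenberg}. It remains
to bring in the hypothesis on $\pv V$, which we do with the
Krasner--Kaloujnine embedding~\cite{KK}.

\begin{Lemma}\label{absorb}
If $(\pv V\cap\pv{Ab})\ast\pv V=\pv V$ and $\mathbb Z/p\mathbb Z\in\pv V$,
with $p$ prime, then $\pv V$ absorbs every finite $p$-group $A$.
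\end{Lemma}

\begin{proof}
We use induction on $|A|$, the case $A=1$ being clear. Let $\nu:A\onto D$ have
kernel $C$ of order $p$, and choose a preimage $r(d)\in A$ of each $d\in D$.
Let $M\in\pv V$ act on a finite set $Q$. By induction $W=D\wr(Q,M)$ is in
$\pv V$. It acts on $D\times Q$ by $(d,q)(f,m)=(df(q),qm)$. Define
$A\wr(Q,M)\to C^{D\times Q}\rtimes W$ by
\[(f,m)\mapsto\bigl(k,(f\nu,m)\bigr),\qquad
k(d,q)=r(d)\,f(q)\,r\bigl(d\cdot f(q)\nu\bigr)^{-1}.\]
This is a homomorphism, since the two middle factors cancel
in~\eqref{wreath}. It is injective, since $k$ and $f\nu$ determine $f$. Its
target lies in $\pv V$ by hypothesis.
\end{proof}

Now let $\pv V$ be as in Theorem~\ref{main} and let $G$ be a closed subgroup
of $F$. We check the hypothesis of Lemma~\ref{sylow} for a closed pro-$p$
subgroup $P$ of $G$, which we may assume non-trivial. Then $P$ has a
non-trivial image in some member of $\pv V$, so
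$\mathbb Z/p\mathbb Z\in\pv V$. By Lemma~\ref{absorb}, $\pv V$ absorbs all
finite $p$-groups, and Lemma~\ref{key} applied to $P$ supplies the required
weak solutions. Hence $G$ is projective.

If $G$ had torsion, then $F$ would have a subgroup of prime order $p$. This
subgroup would be closed and hence projective, whereas
$\mathbb Z/p^2\mathbb Z\onto\mathbb Z/p\mathbb Z$ does not split.
Theorem~\ref{main} is proved.\qed

\section{Proof of Theorem~\ref{finite}}\label{prooffinite}

We specialize the argument of~\cite{Steinberg}. The pumping step is the
standard one relating concatenation to aperiodic
homomorphisms~\cite{Straubing}.

Let $s$ lie in a finite subsemigroup of $F$, and choose $n\geq1$ with
$s^n=s^{2n}$. Let $\pi:F\to M$ be any continuous homomorphism with
$M\in\pv V$. It suffices to show that $m=s\pi$ lies in a subgroup of $M$. For
then $m^{n+1}=m$ for every such $\pi$, and so $s^{n+1}=s$.

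Regard $M$ as an alphabet, and write $[w]\in M$ for the value of a word
$w\in M^*$. The language
\[I=\{w\in M^*\mid m\notin M[w]M\}\]
is rational, and hence so is $I^n$. Let $N$ be the image of $M^*$ in the
direct product of $M$ and the syntactic monoid of $I^n$. It is a finite monoid
projecting onto $M$.

We claim that $N\in\pv V$. Suppose that $[u]$ is idempotent, that $k\geq2n$,
and that a word $xu^ky$ is cut into $n$ words of $I$. There are $n$ disjoint
blocks $u^2$ in $u^k$ and only $n-1$ cuts, so some block lies within one of
the $n$ words. Replacing that block by $u$ or $u^3$ does not change the value
of that word, so $xu^{k\pm1}y\in I^n$. It follows that $u^{2n}$ and $u^{2n+1}$
have the same image in $N$. Thus the idempotents of $M$ have aperiodic
preimages in $N$, which proves the claim.

By (L), $\pi$ lifts to $\eta:F\to N$. Let $w$ be a word representing $s\eta$.
Then $[w]=m$, and $w^n$ and $w^{2n}$ have the same image in $N$. If $w^n$ is
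cut into $n$ words, then one of them crosses none of the $n-1$ junctions
between copies of $w$. That word is a factor of $w$, and so is not in $I$.
Hence $w^n\notin I^n$. Therefore $w^{2n}\notin I^n$, and so $w^2\notin I$,
which means that $m\in Mm^2M$. In a finite monoid this condition implies that
$m$ lies in a subgroup~\cite[Appendix~A]{qtheory}.\qed

\section{An application to projective semigroups}

Call a finite semigroup $S$ \emph{projective} if every homomorphism from a
finite semigroup onto $S$ splits. Sections~\ref{proofmain}
and~\ref{prooffinite} use only that $F$ is a pro-$\pv V$ monoid
satisfying~(L). The last theorem of~\cite{RS} therefore follows without first
embedding $S$ in a free profinite semigroup.

\begin{Thm}[Rhodes and Steinberg]
All elements of a finite projective semigroup are idempotent.
\end{Thm}

\begin{proof}
Let $\pv V$ consist of all finite monoids, and let $F$ be the projective
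semigroup $S$ with a new identity adjoined. Given $\pi$ and $\lambda$ as
in~(L), the semigroup $\{(s,t)\in S\times N\mid s\pi=t\lambda\}$ projects onto
$S$. A splitting gives a lift $S\to N$ of $\pi|_S$, which we extend by
$1\mapsto1$. Thus $F$ satisfies~(L). So $S$ is a union of groups by
Section~\ref{prooffinite}, and these groups are trivial by
Section~\ref{proofmain}.
\end{proof}

\end{document}
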